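# Simple graded Lie algebras with one-dimensional components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a graded-simple Lie algebra over an algebraically closed field of characteristic zero, graded by any abelian group, with $0\ne L_0\ne L$ and $\dim L_g\le1$ for $g\ne0$. We prove that $L$ is either integrable or a member of one of three explicit families of Witt, Block and Hamiltonian type. We assume no Virasoro subalgebra, no finite generation and no condition on the support. As a consequence we classify all simple Lie algebras with one-dimensional root spaces.

## 1. Introduction

Let $F$ be an algebraically closed field of characteristic $0$ and $G$ an abelian group. We study graded-simple Lie algebras $L=\bigoplus_{g\in G}L_g$ whose support generates $G$ and which satisfy

$$0\ne L_0\ne L,\qquad \dim L_g\le1\quad(g\ne0).\tag{$*$}$$

### Previous results

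- Mathieu [M2] classified the graded-simple $\mathbb Z$-graded Lie algebras of finite growth.
- For $G=\mathbb Z^2$, Osborn–Zhao [OZ1, OZ2] and Su–Zhang–Zhao [SZZ] classified several classes of algebras, not necessarily simple, with components of dimension at most $1$. These papers assume that the algebra contains the centreless Virasoro algebra.
- The strongest result for $G=\mathbb Z^n$ is due to Iohara and Mathieu [IM], who addressed a question of Gelfand and Kirillov. They classified the graded-simple algebras with $\dim L_g=1$ for **every** $g$. Algebras with missing degrees occur there as an auxiliary class $\mathcal G'$, but the classification requires full support.
- The recent solution of the Kac–van de Leur conjecture [CLY] allows bounded multiplicities. It assumes a Virasoro subalgebra and weights in finitely many cosets of $\mathbb Z$.
- Neeb and Stumme [NS] proved that a locally finite split simple Lie algebra is finite-dimensional, or is $\mathfrak{sl}(J)$, $\mathfrak o(J,J)$ or $\mathfrak{sp}(J)$ for an infinite set $J$. We call these algebras *classical*, including the five exceptional ones.

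### New results

Given homomorphisms $l,m:G\to F$ with $l\ne0$, let $P(G,l,m)$ have basis $(p_g)_{g\in G}$ and bracket

$$[p_g,p_k]=\big(l(k)(1+m(g))-l(g)(1+m(k))\big)\,p_{g+k}.\tag{1}$$

This construction goes back to Block [B1]. The bracket depends on $m$ only through the *pencil* $m+Fl$. The centre is spanned by the $p_g$ with $(l,m)(g)=(0,-1)$. Let $\bar P$ be the quotient by the centre, and define three kinds of subalgebras of $\bar P$.

- $B_0$ is spanned by the $p_g$ with $(l,m)(g)\ne(0,-2)$.
- $B_1$ is defined when $m(G)=\mathbb Z$. It is spanned by the $p_g$ with $m(g)\ge-1$.
- $B_2$ is defined when the pencil contains $m_1,m_2$ with $(m_1,m_2)(G)=\mathbb Z^2$. It is spanned by the $p_g$ with $m_1(g),m_2(g)\ge-1$.

The generalized Witt algebras are of type $B_0$, and $\operatorname{Der}F[t]$ is of type $B_1$. The polynomial Hamiltonian vector fields on the plane are of type $B_2$.

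Call $L$ *integrable* if each $\operatorname{ad}h$ with $h\in L_0$ has finitely many eigenvalues, and $L_g,L_{-g}$ generate $\mathfrak{sl}_2$ whenever $[L_0,L_g]\ne0$.

**Theorem 1.** *A graded-simple Lie algebra satisfying $(*)$ is either integrable or graded-isomorphic to an algebra $B_0$, $B_1$ or $B_2$. The latter algebras are graded-simple and not integrable.*

**Theorem 2.** *Let $L$ as in Theorem 1 be integrable.*

1. *If $\dim L_0=1$, then $L$ is a centreless Lie torus of type $A_1$ or $BC_1$, with the same homogeneous components. If also $G=\mathbb Z^n$, then $L$ is $\mathfrak{sl}_2$ or a multiloop algebra of a finite-dimensional simple Lie algebra.*
2. *If $\dim L_0\ge2$ and $G$ is torsion-free, then $L$ is classical, and its homogeneous components form a root decomposition.*

**Corollary 3.** *Let $L$ be a simple Lie algebra with a self-centralizing, ad-diagonalizable subalgebra whose root spaces are one-dimensional. Then $L$ is classical, or there are a subgroup $0\ne A\subset F$ and an additive map $m:A\to F$ such that $L$ has a basis $(p_a)$ with*

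$$[p_a,p_b]=\big(b-a+b\,m(a)-a\,m(b)\big)p_{a+b}.$$

*Here either $a$ runs over $A$, or $m(A)=\mathbb Z$ and $a$ runs over $\{a:m(a)\ge-1\}$.*

Theorem 1 contains the non-integrable classification of Iohara and Mathieu (their Theorem 3), and its proof does not use that result. Corollary 3 extends the Killing–Cartan list to arbitrary dimension and rank. It is also a characteristic-zero counterpart of Block's theorem on modular Lie algebras of rank one [B2].

We do not treat $L_0=0$. Lie tori of types $A_1$ and $BC_1$ over lattices are classified in [Y, AFY]; we do not list which of them satisfy $(*)$.

**Method.** We pass to a limit of the adjoint module in which the relevant root vectors act invertibly. Two root vectors then satisfy an overdetermined system of difference equations on $\mathbb Z^2$. We solve this system and glue the solutions. The division into integrable and non-integrable algebras follows [IM].

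## 2. The model algebras

Let $\Pi=-\Pi$ generate $G$, and suppose that $l$ does not vanish anywhere on $\Pi$. A *wall* is a nonzero member $m'$ of the pencil with $m'(\Pi)\subset\{0,\pm1\}$. Put

$$R=\{g:\ m'(g)\ge-1\text{ for all walls }m',\ \ (l,m)(g)\ne(0,-1),(0,-2)\}.$$

The *closure* of $\Pi$ is $\{g\in R\cap-R:l(g)\ne0\}$.

**Lemma 2.1.** *The $p_\alpha$, $\alpha\in\Pi$, generate a graded-simple subalgebra of $\bar P$ with basis $(p_g)_{g\in R}$. There are at most two walls. If there are two, say $m_1,m_2$, then either $m_1=-m_2\in Fl$, or $(m_1,m_2)$ maps the closure onto the hexagon $\{\pm(1,0),\pm(0,1),\pm(1,-1)\}$.*

*Proof.* The coefficient in (1) vanishes if a wall equals $-1$ on both $g$ and $k$, or if $(l,m)(g+k)=(0,-2)$. So the indicated span is a subalgebra.

Write $g\in R$ as $\alpha_1+\dots+\alpha_k$ with $\alpha_i\in\Pi$. We show that $p_g$ is generated, by induction on $k$. The cases $k\le1$ are clear. We have

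$$[p_\alpha,p_{g-\alpha}]=\big(l(g)(1+m(\alpha))-l(\alpha)(2+m(g))\big)p_g.$$

If a wall $m$ has $m(g)=-1$, all other walls are nonnegative at $g$, and we use an $\alpha_i$ with $m(\alpha_i)=-1$. So assume that all walls are nonnegative at $g$. If $l(g)=0$, any $\alpha_i$ works.

Otherwise choose $m$ in the pencil with $m(g)=-2$. The induction step works unless every $\alpha_i$ has $m(\alpha_i)=-1$ or $(l,m)(\alpha_i)=(l(g),0)$. In that case exactly two $\alpha_i$ are of the first kind. Since $l(g)\ne k\,l(g)$, one of these two, say $\alpha$, has $l(g-\alpha)\ne0$. As $m$ is not a wall, some $\gamma\in\Pi$ has $m(\gamma)\notin\{0,\pm1\}$. Then

$$[p_{-\gamma},[p_{g-\alpha},[p_\alpha,p_\gamma]]]=l(g)\,l(g-\alpha)\,l(\alpha)\,m(\gamma)(1-m(\gamma)^2)\,p_g\ne0.$$

For simplicity, it suffices to reach $p_0$ from any $p_g$ by bracketing with generators. If $l(g)=0$, apply any $p_{-\alpha_i}$. Otherwise normalize $m(g)=-1$ and apply $p_{-\alpha_i}$ with $m(\alpha_i)\notin\{0,1\}$. The result is nonzero in $\bar P$, and we induct on $k$.

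Finally, $m_1-m_2$ is a nonzero multiple of $l$, so $(m_1,m_2)(\Pi)$ lies in the hexagon. It either equals $\{\pm(1,-1)\}$ or generates $\mathbb Z^2$. A third wall would take the values $t,1-t,2t-1$ on the three pairs, with $t\ne0,1$. This is impossible in both cases. ∎

For $B_0,B_1,B_2$, let $\Pi$ consist of the $g$ with $l(g)\ne0$ and $\pm g$ in the support. The lemma shows that these algebras are graded-simple, except for $B_1$ with $m\in Fl$. That algebra is $\operatorname{Der}F[t]\otimes F[\ker m]$, which is also graded-simple. In every case $\operatorname{ad}p_0$ has infinitely many eigenvalues.

## 3. Preliminaries

From now on $L$ is graded-simple and satisfies $(*)$. Put $\mathfrak h=L_0$. The elements of $\mathfrak h$ that centralize all $L_g$ with $g\neq0$ form a proper graded ideal containing $[\mathfrak h,\mathfrak h]$. So $\mathfrak h$ is abelian and acts faithfully.

Replace $G$ by the subgroup of $G\times\mathfrak h^*$ generated by the pairs (degree, weight). The homogeneous components are unchanged, and $h\in\mathfrak h$ now acts on $L_g$ by a scalar $g(h)$ that is additive in $g$.

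Let $\Sigma=\{\alpha:[L_{-\alpha},L_\alpha]\ne0\}$. For $\alpha\in\Sigma$ choose $0\ne e_\alpha\in L_\alpha$ and put $h_\alpha=[e_{-\alpha},e_\alpha]$. Call $\alpha$ *real* if $\alpha(h_\alpha)\ne0$, and *Heisenberg* otherwise. For real $\alpha$, let $\alpha^\vee=2h_\alpha/\alpha(h_\alpha)$.

For $\alpha,\beta\in\Sigma$ we always write

$$X=e_\alpha,\quad \bar X=e_{-\alpha},\quad x=h_\alpha,\qquad Y=e_\beta,\quad \bar Y=e_{-\beta},\quad y=h_\beta.$$

By $(*)$, $\operatorname{ad}\bar X\operatorname{ad}X$ acts on $Y,\bar Y$ by scalars $c_1,c_2$, and $\operatorname{ad}\bar Y\operatorname{ad}Y$ acts on $X,\bar X$ by scalars $c_3,c_4$. Hence

$$[[\bar X,\bar Y],[X,Y]]=-c_3x-c_1y.\tag{2}$$

Suppose $\alpha$ is Heisenberg, $L_g\ne0$ and $g(x)\ne0$. Along $g+\mathbb Z\alpha$, the eigenvalue of $\operatorname{ad}\bar X\operatorname{ad}X$ changes by $g(x)$ at each step, until a step vanishes. So one of the half-lines $g\pm\mathbb N\alpha$ is *unbroken*: it is infinite, and $\operatorname{ad}X$, $\operatorname{ad}\bar X$ are isomorphisms between its consecutive components.

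**Lemma 3.1.** *Let $0\ne h\in\mathfrak h$ and $I=[h,L]$. Then $L=I+[I,I]$. In particular, $\mathfrak h$ is spanned by the $h_\beta$ with $\beta(h)\ne0$. If $\operatorname{ad}h$ has finitely many eigenvalues, so does every element of $\operatorname{ad}\mathfrak h$.*

*Proof.* The space $I+[I,I]$ is a nonzero graded ideal (cf. [M1, Lemma 6]). If $\operatorname{ad}h$ has finitely many eigenvalues and $\beta(h)\ne0$, then $\operatorname{ad}e_{\pm\beta}$ are nilpotent. So $\beta$ is real, and $\operatorname{ad}h_\beta$ has finitely many eigenvalues by $\mathfrak{sl}_2$-theory. ∎

We call $L$ *bounded* in this last case, and *unbounded* otherwise.

Put $\mathfrak k=\bigoplus_{g\notin\Sigma}L_g$. This is a subalgebra, because $\mathfrak k=\{Z:\operatorname{pr}_0[Z,L]=0\}$, where $\operatorname{pr}_0$ is the projection onto $L_0$.

**Lemma 3.2.** *Suppose that every $\alpha\in\Sigma$ is real with $\operatorname{ad}e_\alpha$ locally nilpotent, and that each $h\in\mathfrak h$ takes finitely many values on $\Sigma$. Then $L$ is integrable.*

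*Proof.* The reflections $s_\alpha(g)=g-g(\alpha^\vee)\alpha$ are induced by automorphisms of $L$, so they preserve $\Sigma$.

Let $\alpha,\beta\in\Sigma$ with $[X,Y]\ne0$ and $\alpha+\beta\notin\Sigma$. We claim that $\alpha+\beta$ has weight zero. Normalize $x=-\alpha^\vee$ and $y=-\beta^\vee$. Then $c_1,c_3$ are positive integers, and (2) gives $\beta^\vee=-r\alpha^\vee$ with $r>0$ rational. Integrality forces $r\in\{\frac12,1,2\}$. If $r\ne1$, then $\alpha+\beta$ is a reflection of $\alpha$ or $\beta$, which is impossible. So $r=1$, and reflections give $\alpha+2\mathbb Z(\alpha+\beta)\subset\Sigma$. The finiteness hypothesis proves the claim.

Let $\mathfrak k_1=\{Z\in\mathfrak k:[L,Z]\subset\mathfrak k\}$. A homogeneous $Z\in\mathfrak k\setminus\mathfrak k_1$ of nonzero degree has $[X,Z]\notin\mathfrak k$ for some $\alpha\in\Sigma$. It is then a multiple of $[\bar X,[X,Z]]$. By the claim, every homogeneous element of $\mathfrak k\setminus\mathfrak k_1$ has weight zero.

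For homogeneous $Z\in\mathfrak k_1$, the expression $\operatorname{pr}_0[e_{\alpha_1},[e_{\alpha_2},[e_{\alpha_3},Z]]]$ is symmetric in $\alpha_1,\alpha_2,\alpha_3\in\Sigma$. Suppose it is nonzero. Then $[e_{\alpha_3},Z]\in\mathfrak k\setminus\mathfrak k_1$, so $\alpha_1+\alpha_2$ has weight zero. By symmetry so do $\alpha_1+\alpha_3$ and $\alpha_2+\alpha_3$, which is impossible for real $\alpha_i$.

Hence $\mathfrak k_1$ is an ideal, and so it is zero. Thus every degree of nonzero weight in the support lies in $\Sigma$. ∎

A *thin module* is a $G$-graded $L$-module $N$ over an algebraically closed field $K\supset F$ such that:

- $N_0\ne0$ and $\dim_KN_q\le1$ for all $q$;
- each $h\in\mathfrak h$ acts on $N_q$ by $\lambda(h)+q(h)$, for some $\lambda:\mathfrak h\to K$.

It is *generic* if $\lambda(h)\notin F$ for all $h\ne0$, and every $e_\alpha$, $\alpha\in\Sigma$, acts bijectively.

**Lemma 3.3.** *If $L$ is unbounded, it has a generic module.*

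*Proof.* Write $N[q]_g=N_{q+g}$ for $q$ in the support. Shifts and componentwise ultraproducts preserve thinness and each individual condition in the definition of generic. Taking an ultraproduct over finite sets of conditions, it suffices to add the conditions one at a time.

Choose $h\ne0$ and degrees $q_n$ in the support of $L$ with distinct $q_n(h)$. A nonprincipal ultraproduct of the $L[q_n]$ is thin and has $\lambda(h)\notin F$. Such a module is faithful, by graded simplicity. Hence every $h'\ne0$ has infinitely many eigenvalues on it, and the same construction adds the condition $\lambda(h')\notin F$.

Now let $\lambda(h_\alpha)\notin F$. Join $q$ to $q+\alpha$ when $\bar XX\ne0$ on $N_q$. Every connected component of the support is infinite, since $x$ would have trace zero on a finite one. So each coset of $\mathbb Z\alpha$ contains at most two components. The component of $0$ contains $\mathbb N\alpha$ or $-\mathbb N\alpha$. In the corresponding ultraproduct of the $N[\pm n\alpha]$, both $X$ and $\bar X$ are bijective. ∎

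## 4. The difference equations

Fix a generic module $N$, a point $q$ of its support, and $\alpha,\beta\in\Sigma$. The *plane* through $q$ is the family $N_{q+i\alpha+j\beta}$ indexed by $(i,j)\in\mathbb Z^2$. The degrees $\alpha,\beta$ need not be independent. We regard $x,y$ as affine functions on the plane, and put $k_1=\beta(x)$, $k_2=\alpha(y)$.

Record the following eigenvalues at $(i,j)$ as functions on the plane:

- $u$, the eigenvalue of $\bar XX$, placed at $(i+\frac12,j)$;
- $v$, the eigenvalue of $\bar YY$, placed at $(i,j+\frac12)$;
- $w$ and $\bar w$, the eigenvalues of $\bar Y\bar XYX$ and $\bar X\bar YXY$, placed at $(i+\frac12,j+\frac12)$.

Thus $w,\bar w$ are the products of matrix coefficients around a square, in its two orientations. With $u_\pm=u(i,j\pm\frac12)$ and $v_\pm=v(i\pm\frac12,j)$, we have

$$w\bar w=u_+u_-v_+v_-.\tag{3}$$

Expand $[\bar X,[X,Y]]=c_1Y$ and $[\bar X,[X,\bar Y]]=c_2\bar Y$, and multiply on the left by $\bar Y$ and $Y$ respectively. At the midpoint $(i,j)$ of a vertical edge this gives

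$$\begin{aligned}
w(i+\tfrac12,j)+\bar w(i-\tfrac12,j)&=v\,\big[u(i+\tfrac12,j+\tfrac12)+u(i-\tfrac12,j-\tfrac12)-c_1\big],\\
\bar w(i+\tfrac12,j)+w(i-\tfrac12,j)&=v\,\big[u(i+\tfrac12,j-\tfrac12)+u(i-\tfrac12,j+\tfrac12)-c_2\big].
\end{aligned}\tag{4}$$

There are two similar equations with $\alpha,\beta$ interchanged.

Let $\delta_1f=f(i+\frac12,j)-f(i-\frac12,j)$, and let $\mu_1f$ be the average of the same two values. Define $\delta_2,\mu_2$ likewise in $j$. Then $\delta_1u=x$ and $\delta_2v=y$. Put

$$s=w+\bar w,\qquad d=w-\bar w,\qquad c=\tfrac12(c_1+c_2),\qquad \tilde c=\tfrac12(c_3+c_4).$$

Adding and subtracting the equations gives constants $\kappa,\tilde\kappa\in F$ with

$$\mu_1s=v(2\mu_1\mu_2u-c),\quad \mu_2s=u(2\mu_1\mu_2v-\tilde c),\quad \delta_1d=\kappa v,\quad\delta_2d=\tilde\kappa u.\tag{5}$$

The last two equations imply $\kappa y=\tilde\kappa x$.

Put $U=\mu_1u$ and $V=\mu_2v$. Compute $\mu_1\mu_2s$ in two ways, using $\mu(fg)=\mu f\,\mu g+\frac14\delta f\,\delta g$ and $\mu^2=1+\frac14\delta^2$. The result is

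$$V(\delta_2^2U-2c)+y\,\delta_2\mu_2U=U(\delta_1^2V-2\tilde c)+x\,\delta_1\mu_1V.\tag{6}$$

For a function of one variable write $f'=\delta\mu f$ and $f''=\delta^2f$. On quadratic polynomials these are the usual derivatives. Here and below, "quadratic" means of degree at most $2$. For some functions $f,g$ we have

$$U=\tfrac12\alpha(x)i^2+x(0,j)\,i+f(j),\qquad V=\tfrac12\beta(y)j^2+y(i,0)\,j+g(i).$$

**Lemma 4.1.** *Let $k_1\ne0$. Then $g$ is quadratic, unless $f$ is affine and $c=k_2=0$. In particular, $u$ and $v$ are quadratic if $k_1k_2\ne0$.*

*Proof.* Put $\Psi=g''-2\tilde c$, and let $\equiv$ denote congruence modulo functions affine in $i$. Applying $\delta_2$ to (6) gives

$$g\,\delta f''\equiv\Psi\,\delta f+k_1(i\Psi+g').$$

Suppose $f$ is not affine. Comparing two values of $j$ gives $\Psi\equiv\lambda g$, and then $i\Psi+g'\equiv\nu g$, for constants $\lambda,\nu$. By the first relation, $g$ is a finite sum of terms $p(i)\rho^i$ with $p$ a polynomial. The second excludes $\rho\ne1$, since $i\Psi$ would contain a term $\rho^i$ times a polynomial of higher degree than $p$.

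So $g$ is a polynomial. If it had degree $n\ge3$, then $i\Psi+g'$ would have degree exactly $n-1$, contradicting the second relation.

Suppose now that $f$ is affine. Then $A=\delta_2U=k_1i+f'$, and (6) is a polynomial identity in $j$. Its $j^2$-coefficient reads $-c\,\beta(y)=k_1k_2$, so we may assume $c\ne0$. Its $j$-coefficient says that $\delta(A\,\delta g)=Ag''+k_1g'$ is affine. Hence $A\,\delta g$ is quadratic.

The constant coefficient expresses $cg$ through $g'$, $g''$ and polynomials. So $g$ agrees outside a finite set with a rational function $g_0$, and $\delta g_0$ has at most one pole. A non-polynomial rational function has a difference with at least two poles. Therefore $g_0$ is quadratic. Finally, $g-g_0$ has finite support and at most one jump, so it is zero. ∎

Put $A=\delta_2u$, $B=\delta_1v$, $u_\circ=\mu_2u$, $v_\circ=\mu_1v$ and $r=s-2u_\circ v_\circ$. The first equation of (5), and equation (3), become

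$$\mu_1r=-\tfrac12\delta_1(u_\circ B)-cv,\qquad 4ru_\circ v_\circ+u_\circ^2B^2+v_\circ^2A^2+r^2-\tfrac14A^2B^2=d^2.\tag{7}$$

**Lemma 4.2.** *Suppose $v$ is polynomial in $i$, of degree $e$ on some row. Then $s,d$ are polynomial in $i$, and the following hold.*

1. *If $u,v$ are polynomials in $(i,j)$, so are $s,d$, and $s$ is determined by $u,v,c$.*
2. *If $\alpha$ is Heisenberg and $\kappa=0$, then $k_1=0$.*
3. *If $x=2aH$, where $H$ is affine with slopes $a\ne0$ in $i$ and $b$ in $j$, then*

$$4(b^2-c)=a^2e(e+2)+\frac{\kappa^2}{a^2(e+1)^2}.\tag{8}$$

*Proof.* The operator $\mu_1$ is invertible on polynomials. By (5), on each row $d$ is polynomial and $s=s_0+\varepsilon(-1)^{i-1/2}$, with $s_0\ne0$ polynomial. By (3), $s^2$ is polynomial, so $\varepsilon=0$. This also proves part 1.

Parts 2 and 3 follow from the coefficient of $i^{2e+2}$ in the second equation of (7). For part 3, the coefficient of $i^e$ in $r$ is $-(\frac12a^2e(e+1)+c)$ times that in $v$. ∎

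## 5. Unbounded algebras have rank one

**Proposition 5.1.** *If $L$ is unbounded, then $\dim\mathfrak h=1$.*

*Proof.* **Step 1.** We find a finite set $T\subset F$ with this property: if $y\notin Fx$ and $k_1\ne0$, then $\alpha$ is real and $b=\beta(x)/\alpha(x)$ lies in $T$.

By genericity, $\kappa y=\tilde\kappa x$ forces $\kappa=\tilde\kappa=0$. So $d$ is constant.

Consider first the exception in Lemma 4.1. Since $\kappa=k_1-c_1+c_2$, we have $c_1=k_1/2\ne0$. By (2), $\alpha+\beta\in\Sigma$ and $h_{\alpha+\beta}\notin Fx$. Replace $\beta$ by $\alpha+\beta$. The new $f$ has leading term $(\frac12\alpha(x)+k_1)j^2$, and the new $k_1$ is $k_1+\alpha(x)$. Both are nonzero unless $\alpha$ is real and $b\in\{-\frac12,-1\}$. After enlarging $T$, we may thus assume that $v$ is quadratic. By Lemma 4.2, $\alpha$ is real.

Normalize $\alpha(x)=2$ and write $x=2H$. Then

$$y=\eta(j)+2\tau H,\qquad U=H^2-C(j),\qquad V=\lambda H^2+\rho(j)H+\nu(j),$$

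where $2\tau=k_2$ and $\eta$ is a nonzero affine function. The equation $\delta_2v=y$ gives

$$2\lambda b+\rho'=2\tau,\qquad b\rho+\nu'=\eta.$$

Put $\Omega=b^2-c$ and $\Lambda=2\lambda-2\tilde c$. Comparing powers of $H$ in (6) gives

$$\begin{aligned}
\lambda(2\Omega-C''-4)+4\tau b&=\Lambda,\\
\rho(2\Omega-C''-2)+2b\eta&=2\tau C',\\
\nu(2\Omega-C'')-\eta C'&=-\Lambda C.
\end{aligned}\tag{9}$$

We cannot have $\lambda=\rho=0$, since then $\tau=0$ and $b\eta=0$. So by (8), either $\lambda\ne0$ and $\Omega=2$, or $\lambda=0$ and $\Omega=\frac34$.

*The function $C$ is quadratic.* This follows from (9) if $\lambda\ne0$, and from Lemma 4.1 if $\tau\ne0$. If $\lambda=\tau=0$, then $\Lambda=0$ and $\rho$ is a nonzero constant. The second equation of (9) shows that $C$ has degree at most $3$, with cubic coefficient $C_3$ proportional to $\eta'$. The $j^3$-coefficient of the third equation is $-6\eta'C_3$. Hence $C_3=0$.

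*Suppose $C''=2\gamma^2\ne0$.* Let $\mathsf u,\mathsf v$ be the leading homogeneous forms of $u,v$. The top-degree part of (7) is

$$\mathsf u^2(\partial_i\mathsf v)^2+\mathsf v^2(\partial_j\mathsf u)^2-2\mathsf u\mathsf v\,\partial_i(\mathsf u\,\partial_i\mathsf v)-4c\,\mathsf u\mathsf v^2=0.$$

The form $\mathsf u$ has the distinct factors $i+(b\pm\gamma)j$. If one of them has multiplicity $n\in\{0,1,2\}$ in $\mathsf v$, the terms of order $2n$ along that factor give $(b\pm\gamma)^2=n^2$. Hence $2b\in\{0,\pm1,\dots,\pm4\}$.

*Suppose $C''=0$.* The second equation of (9) and the derivative of the third read

$$(\Omega-1)\rho+b\eta=\tau C',\qquad 2\Omega(\eta-b\rho)=(\eta'-\Lambda)C'.$$

The right sides are constant. Assume $b^2\ne1-\Omega$. Then $\rho,\eta$ are constant, so $\tau=\lambda b$ and $\Lambda=4\lambda b^2$. Solving gives $\eta=0$, both when $\lambda=0$ and when $\Omega=2$. This is a contradiction, so $b^2\in\{\frac14,-1\}$. Step 1 is complete.

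**Step 2.** Suppose $\dim\mathfrak h\ge2$. By Lemma 3.1 and Step 1, every $\alpha\in\Sigma$ is real.

Choose $0\ne\phi\in\mathfrak h^*$ with $\phi(x)=0$, and view it in the graded dual of $L$. Its stabilizer $\mathfrak k_\phi$ contains $X$ and $\bar X$. The quotient $L/\mathfrak k_\phi$ is spanned by the $e_\beta$ with $\phi(h_\beta)\ne0$. By Step 1, $x$ has finitely many eigenvalues on this quotient, so $X,\bar X$ act nilpotently on it. By the Poincaré–Birkhoff–Witt theorem, they act locally nilpotently on $U(L)\phi$.

By graded simplicity, $U(L)\phi$ contains $L_g^*$ for all $g\ne0$. By $(*)$ and $\mathfrak{sl}_2$-theory, each coset of $\mathbb Z\alpha$ therefore meets the support in a finite set. So $\operatorname{ad}X$ is locally nilpotent.

If $h_\beta\in Fx$, the integers $\beta(\alpha^\vee)$ and $\alpha(\beta^\vee)$ have product $4$. Together with Step 1, this shows that each $\alpha^\vee$ takes finitely many values on $\Sigma$. By Lemma 3.2, $L$ is bounded, a contradiction. ∎

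## 6. Planes in rank one

In Sections 6 and 7, $L$ is unbounded, $\mathfrak h=Fh$ and $l(g)=g(h)$. Let $H$ denote the eigenvalue of $h$ on $N$, as a function of the degree. Normalize $h_\alpha=2l(\alpha)h$ for real $\alpha$. Fix real $\alpha,\beta$, and put $a=l(\alpha)$, $b=l(\beta)$.

The algebra $P(G,l,m)$ has modules

$$p_g\,\xi_q=\big((1+m(g))H(q)-l(g)z(q)\big)\xi_{q+g},\qquad H=H(0)+l,\quad z=z(0)+m.\tag{10}$$

Put $\zeta_\alpha=z+\frac12-m(\alpha)H/a$. In (10), $p_{\pm\alpha}$ acts along an edge by the value of $H\mp a\zeta_\alpha$ at its midpoint. So

$$u=H^2-a^2\zeta_\alpha^2,\qquad v=H^2-b^2\zeta_\beta^2,\qquad \zeta_\alpha-\zeta_\beta=nH,\qquad c=b^2-2a^2-(abn)^2,\tag{11}$$

where $n=m(\beta)/b-m(\alpha)/a$. The substitution $(m,z)\mapsto(-m,-1-z)$ negates each $\zeta$ and interchanges $w$ and $\bar w$.

Call a plane *standard* if $e_{\pm\alpha},e_{\pm\beta}$ act on it as in (10), for some $m:\mathbb Z^2\to F$. Call it *flat* if $u-H^2$ and $v-H^2$ are constant.

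**Proposition 6.1.** *Every plane is standard, or is flat with $u-H^2$ and $v-H^2$ in $F$.*

*Proof.* By Lemmas 4.1 and 4.2, $u,v,w,\bar w$ are polynomials. Translate $(i,j)$ to coordinates $(I,J)$ with $H=aI+bJ$. Write

$$U=H^2-C(J),\qquad V=H^2-D(I),$$

where $C=\sum C_kJ^k$ and $D=\sum D_kI^k$ are quadratic. As polynomials, $u=U-a^2/4$ and $v=V-b^2/4$. Put

$$\sigma=b^2-c-C_2-2a^2,\qquad\tilde\sigma=a^2-\tilde c-D_2-2b^2.$$

Equation (6) becomes

$$(\sigma-\tilde\sigma)H^2-(\sigma+2a^2)D+(\tilde\sigma+2b^2)C=H(bC'-aD').$$

Its quadratic terms give

$$\sigma-\tilde\sigma=C_2-D_2,\qquad a^2(\sigma-\tilde\sigma)=\sigma D_2,\qquad b^2(\sigma-\tilde\sigma)=-\tilde\sigma C_2.$$

Write $\kappa=3a\theta$ and $\tilde\kappa=3b\theta$, with $\theta\in F$. If $D_2\ne a^2$ and $C_2\ne b^2$, then (8) gives

$$\sigma+C_2=\theta^2/4=\tilde\sigma+D_2,$$

and so $\sigma=\tilde\sigma$. Otherwise the three relations above give $\sigma=\tilde\sigma=0$ directly.

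In all cases, therefore, $C_2=D_2=\gamma^2$ for some $\gamma$, and $\sigma\gamma=0$. In particular $\gamma\in F$. The remaining terms of (6) give

$$(\sigma+a^2)D_1=-abC_1,\qquad(\sigma+b^2)C_1=-abD_1,\qquad(\sigma+2a^2)D_0=(\sigma+2b^2)C_0.\tag{12}$$

*A consequence of irreducibility.* Suppose $u$ and $v$ are irreducible polynomials. By (3) and (4), each of $w,\bar w$ is the product of one of $u_\pm$ and one of $v_\pm$. There is no scalar factor, because by (5) both have the same leading form as $uv$.

After changing the signs of $\alpha,\beta$, we may assume $w=u_+v_-$ and $\bar w=u_-v_+$. Then (4) gives $c_1=0$ and, with $\partial=\partial_I-\partial_J$,

$$v_I\,\partial u+v_{II}\big(u+\tfrac18\partial^2u\big)=-2cv.\tag{13}$$

*Case 1: $\gamma\ne0$.* Here $\sigma=0$. By (12), a translation fixing $H$ brings $u,v$ to the form

$$u=H^2-\gamma^2J^2-a^2\varepsilon,\qquad v=H^2-\gamma^2I^2-b^2\varepsilon.$$

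Suppose $\varepsilon\ne0$. Then both are irreducible. The $I^2$-coefficient of (13) gives $(a^2-\gamma^2)((a-b)^2-\gamma^2)=0$, that is, $v_{II}\,\partial^2u=0$. The constant term then gives $a^2v_{II}+2cb^2=0$. But evaluating the quadratic part at $(b,-a)$ gives $a^2v_{II}+2cb^2=4ab\gamma^2\ne0$. Hence $\varepsilon=0$.

So $u,v,c$ are as in (11), with $\zeta_\alpha=\gamma J/a$ and $\zeta_\beta=-\gamma I/b$. They determine $s$, and by (3) they determine $d$ up to sign. Both signs occur in (10). The functions $u,v,w$ determine the action up to rescaling the basis, so the plane is standard.

*Case 2: $\gamma=0$ and $(C_1,D_1)\ne(0,0)$.* By (12), $C_1D_1\ne0$, so $u,v$ are irreducible. The quadratic part and the $J$-coefficient of (13) give

$$\sigma=(a-b)^2,\qquad(a-b)(aC_1+bD_1)=0.$$

If $a\ne b$, then (12) yields $\sigma=b^2-a^2=a^2-b^2$, so $\sigma=0$, a contradiction. If $a=b$, then $\sigma=0$ and $C_0=D_0$, and the constant term of (13) gives $C_1D_1=0$. So this case does not occur.

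*Case 3: the plane is flat.* Here $\sigma=\theta^2/4$. If $\theta=0$, then (12) shows that (11) holds with $n=0$ and constant $\zeta$. The plane is standard, as in Case 1.

Let $\theta\ne0$. By (3) and (5), $d^2$ is an even polynomial in $H$, so $d=\theta(H^3-\chi H)$ for some $\chi$. The equations for $d$ give

$$4\chi=12D_0+3b^2+a^2=12C_0+3a^2+b^2,$$

so $D_0-C_0\in F$. At $H=0$, (7) gives

$$r(r+4u_\circ v_\circ)=0,\qquad r\in(b^2-a^2-\sigma)C_0+F.$$

At that point $u_\circ v_\circ$ is a monic polynomial of degree $2$ in $C_0$ over $F$. If $C_0\notin F$, it follows that $\sigma=b^2-a^2$. By symmetry $\sigma=a^2-b^2$, contradicting $\sigma\ne0$. Hence $C_0,D_0\in F$. ∎

## 7. Gluing the planes

Let $\Pi$ be the set of real elements of $\Sigma$. It is nonempty by Lemma 3.1. Let $G_0$ be the group generated by $\Pi$, and $M$ the subalgebra generated by the $e_\alpha$ with $\alpha\in\Pi$.

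**Proposition 7.1.** *For some $m:G_0\to F$ there is a graded homomorphism $\psi:M\to\bar P(G_0,l,m)$ with $\psi(L_\alpha)=Fp_\alpha$ for all $\alpha\in\Pi$.*

*Proof.* Let $\tilde G$ be the free abelian group on a set of representatives of $\Pi/\pm$. Let $\tilde M\subset M\otimes F[\tilde G]$ be generated by the $e_\alpha\otimes t^\alpha$. It acts on the pullback of $N$ to $\tilde G$. We first construct a graded homomorphism

$$\tilde\psi:\tilde M\to\bar P(\tilde G,l,m),\qquad e_\alpha\otimes t^\alpha\mapsto p_\alpha.$$

Put $C_\alpha=H^2+l(\alpha)H-e_{-\alpha}e_\alpha$, a function on $\tilde G$ that is constant in the direction $\alpha$. It is the function $C$ of Section 6.

**Step 1: coordinates.** There are two cases.

*(A) All planes in $\tilde G$ are flat.* Then every $C_\alpha$ is a constant in $K$. Passing to an ultraproduct of shifts along one real degree makes $H(0)$ transcendental over this field $K$. On all $(\alpha,\beta)$-planes, $s$ is the same element of $K[H]$, and so is $d$ up to sign.

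*(B) Some plane is not flat.* Pass to an ultraproduct of shifts along $\beta$, and then along $\alpha$. This makes $C_\alpha(0)$ and $H(0)$ algebraically independent over $F$. Choose $\zeta$ with $C_\alpha(0)=a^2(\zeta^2-\frac14)$, and put $\mathcal Z=\zeta+FH(0)+F$. Note that $\mathcal Z\cap-\mathcal Z=\emptyset$.

Apply Proposition 6.1 successively along paths from $0$. It shows that all planes are standard. It also shows that for every $\gamma\in\Pi$ and $q\in\tilde G$,

$$C_\gamma(q)=l(\gamma)^2\big(\zeta_\gamma(q)^2-\tfrac14\big)\quad\text{for a unique }\zeta_\gamma(q)\in\mathcal Z.$$

The increments of $\zeta_\gamma$ lie in $F$. So the coefficient of $H(0)$ in $\zeta_\gamma(q)$ does not depend on $q$. Call it $-m(\gamma)/l(\gamma)$; this defines $m:\tilde G\to F$.

By (11), the function $z=\zeta_\gamma-\frac12+m(\gamma)H/l(\gamma)$ does not depend on $\gamma$. Hence $z=z(0)+m$. Every plane therefore agrees with (10), up to interchanging $w$ and $\bar w$.

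**Step 2: parallel planes agree.** In both cases $w/\bar w=Q_{\alpha\beta}^{\,\epsilon}$ on each $(\alpha,\beta)$-plane, with $\epsilon=\pm1$. Here $Q_{\alpha\beta}$ is a fixed rational function of $H$, or of $(H,z)$, with leading term $1$. In case (B) we take the one given by (10).

The product of $w/\bar w$ over the six oriented faces of a cube is $1$. Since the coordinates are algebraically independent, this is an identity of rational functions.

Stack cubes in a third direction $\gamma$, and let $\epsilon_k$ be the sign on the $k$-th $(\alpha,\beta)$-plane. The signs on the four side faces do not depend on $k$. If $Q_{\alpha\beta}\ne1$, the leading homogeneous term of $\log Q_{\alpha\beta}$ shows that $\epsilon_{k+1}-\epsilon_k$ does not depend on $k$ either. So this difference is zero. Thus the sign $\epsilon_{\alpha\beta}$ depends only on the pair.

**Step 3: case (A).** Regard $T_\alpha=e_\alpha H^{-1}$ as an operator on the pullback of $N$. By Step 2,

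$$T_\alpha T_\beta=T_\beta T_\alpha\big(1+\omega(\alpha,\beta)H^{-1}+O(H^{-2})\big),$$

where the last factor lies in $K(H)$ and $\omega(\alpha,\beta)=-\theta/2\in F$. Extend $\omega$ biadditively, and let $T^g$, $g\in\tilde G$, be the ordered monomials in the $T_\alpha^{\pm1}$.

The operators $\sum T^gf_g(H)$ with $f_g\in K(H)$ of degree at most $1$ form a Lie algebra. Those with all degrees at most $0$ form an ideal. In the quotient, the classes $p_g$ of $T^gH$ satisfy

$$[p_g,p_k]=\big(l(k)-l(g)+\omega(g,k)\big)p_{g+k},$$

and $e_{\pm\alpha}$ has class $p_{\pm\alpha}$. The Jacobi identity gives $\sum_{\rm cyc}l(n)\omega(g,k)=0$. Fix $n$ with $l(n)\ne0$, and put $m=\omega(\cdot,n)/l(n)$. Then $\omega(g,k)=m(g)l(k)-m(k)l(g)$, so the bracket is (1). This defines $\tilde\psi$.

**Step 4: case (B).** Put $\hat\alpha(t)=m(\alpha)+t\,l(\alpha)$ for $t\in F$. If $\hat\alpha=\pm\hat\beta$, then $Q_{\alpha\beta}=1$ and the sign is irrelevant. We show that all other pairs have the same sign.

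Let $\chi_t(\alpha)$ be $1$ if $\hat\alpha(t)=\pm1$, and $0$ otherwise. By (10), the term of degree $-1$ in $\log Q_{\alpha\beta}$ is

$$\sum_t\big(\chi_t(\alpha)-\chi_t(\beta)\big)\frac{\hat\alpha(t)\hat\beta(t)}{z+tH}.$$

The term of degree $-2$ in the logarithm of the cube identity therefore gives, for each $t$,

$$\hat\alpha(t)\hat\beta(t)\hat\gamma(t)\sum_{\rm cyc}\epsilon_{\alpha\beta}\big(\chi_t(\alpha)-\chi_t(\beta)\big)=0.$$

Say that a pair *splits at $t$* if one member has value $\pm1$ there and the other has a value outside $\{0,\pm1\}$. The last identity shows that all pairs that split at a given $t$ have the same sign.

For $\hat\alpha\ne\pm\hat\beta$, consider the closure of $\{\pm\alpha,\pm\beta\}$ in $\mathbb Z^2$, as in Section 2. Since the plane is standard, Lemma 2.1 shows that the elements of the closure map into $\Pi$, with the same functions $\hat\gamma$. It also shows that all pairs in the closure have sign $\epsilon_{\alpha\beta}$.

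Call $t$ *active* for a closure if one of its pairs splits at $t$. If there is at most one wall, the closure gives infinitely many functions $\hat\gamma$ and has infinitely many active points. Otherwise it is a hexagon. After an affine change of $t$ its functions are then $\pm t,\pm(t-1),\pm(2t-1)$, and its active points are $-1$ and $2$.

Suppose some closure $\Pi_1$ gives infinitely many functions, and let $\Pi_2$ be any closure. Choose distinct active points $t_1,t_2$ of $\Pi_2$, and $\alpha_i\in\Pi_2$ with $\hat\alpha_i(t_i)=1$. Apart from finitely many functions $\hat\gamma$, each $\gamma\in\Pi_1$ has two properties:

- $\hat\gamma(t_i)\notin\{0,\pm1\}$ for some $i$;
- the point $t'$ with $\hat\gamma(t')=1$, or the one with $\hat\gamma(t')=-1$, is active for $\Pi_1$ and has $\hat\alpha_1(t'),\hat\alpha_2(t')\notin\{0,\pm1\}$.

Then $(\alpha_i,\gamma)$ splits at both $t_i$ and $t'$. So $\Pi_1$ and $\Pi_2$ have the same sign.

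Suppose instead that all closures are hexagons. In a hexagon, the ratios of slopes lie in $\pm\{1,2,\frac12\}$. Two distinct members of equal slope differ by $\pm1$, and their sum is also a member. Normalize one hexagon as above. Any further function $\hat\gamma$ then has slope $1$ or $2$, up to sign.

Slope $1$ is impossible, since $\hat\gamma$ would differ by $\pm1$ from both $t$ and $t-1$. Slope $2$ is impossible, since it would produce a function of slope $4$. So all closures give the same six functions, and they have the same sign.

After replacing $(m,z)$ by $(-m,-1-z)$ if necessary, all signs are $+1$. Since $\tilde G$ is free, the pullback of $N$ is then the module (10), after rescaling the basis. The kernel of that representation is the centre of $P$. This defines $\tilde\psi$.

**Step 5: descent.** Let $\Gamma=\ker(\tilde G\to G_0)$ and $\gamma\in\Gamma$. Then $l(\gamma)=0$. After changing the sign of $\gamma$, we may assume that $m(\gamma)$ is not a negative integer. By Lemma 2.1, $p_{\alpha+\gamma}$ is then in the image of $\tilde\psi$, for $\alpha\in\Pi$.

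The homogeneous preimages of $p_\alpha$ and $p_{\alpha+\gamma}$ lie in $L_\alpha\otimes F[\tilde G]$, so they commute. By (1), $m(\gamma)=0$. So $m$ descends to $G_0$.

By Lemma 2.1 again, $h\otimes t^\gamma\in\tilde M$ and $\tilde\psi(h\otimes t^\gamma)=\chi(\gamma)p_\gamma$ with $\chi(\gamma)\ne0$. Bracketing with the generators shows that $\tilde M$ is stable under $t^\gamma$. It also shows that $\tilde\psi$ carries multiplication by $t^\gamma$ to the map $p_g\mapsto\chi(\gamma)p_{g+\gamma}$.

So $\chi$ is a character of $\Gamma$. Extend it to $\tilde G$, using the divisibility of $F^*$. Compose $\tilde\psi$ with $p_g\mapsto\chi(g)^{-1}p_{g+\Gamma}$. The composite kills every $(t^\gamma-1)\tilde M$, so it factors through $M$. ∎

## 8. There are no Heisenberg degrees

**Proposition 8.1.** *Every $\alpha\in\Sigma$ is real, whether or not $L$ is bounded.*

*Proof.* Let $\alpha$ be Heisenberg. Then $\alpha$ has weight zero. In the bounded case this follows from the existence of an unbroken half-line. In the unbounded case it follows from Proposition 5.1.

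Suppose there are $Z\in L_{-2\alpha}$ and $Z'\in L_{2\alpha}$ with $[X,Z]=\bar X$ and $[\bar X,Z']=X$. Work far along an unbroken half-line on which $x$ acts by $b\ne0$, and omit $\operatorname{ad}$ from the notation. There are constants $\lambda,\lambda'$ with

$$Z=-\frac{\bar X^2}{2b}+\lambda X^{-2},\qquad Z'=\frac{X^2}{2b}+\lambda'\bar X^{-2}.$$

So $[Z,Z']$ acts as a rational function $-u/b+O(1)$ of $u=\bar XX$. But $[Z,Z']\in\mathfrak h$ acts by a constant on the half-line, a contradiction. Replacing $\alpha$ by $-\alpha$ if necessary, we may therefore assume

$$[X,L_{-2\alpha}]=0.\tag{14}$$

Let $\Psi(\xi,\xi')$ be the coefficient of $\bar X$ in $[\xi,\xi']$. By (14) and $[\bar X,\mathfrak h]=0$, this bilinear form is invariant under $X$ and $\bar X$. By Lemma 3.1, $\Psi(L_\beta,L_{-\beta-\alpha})\ne0$ for some degree $\beta$ with $\beta(x)\ne0$.

Let $\beta_n=\beta+n\alpha$ run along an unbroken half-line. By invariance we can choose $Y_n\in L_{\beta_n}$ and $Y_n'\in L_{-\beta_n}$ with

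$$[X,Y_n]=Y_{n+1},\qquad[Y_n,Y'_{n+1}]=\bar X,\qquad[X,Y'_{n+1}]=-Y'_n.$$

Applying $\operatorname{ad}X$ to the middle equation gives

$$[Y_{n+1},Y'_{n+1}]-[Y_n,Y_n']=-x.$$

Hence $\beta_n$ is a real element of $\Sigma$ far along the half-line.

*Bounded case.* An automorphism inducing $s_{\beta_{n+1}}s_{\beta_n}$ maps $L_{\beta_n}$ to $L_{\beta_{n+2}}$ and rescales $X$ and $\bar X$. The product of the two scale factors is $1$, since $x$ has the same nonzero eigenvalue on both spaces. So $\operatorname{ad}\bar X\operatorname{ad}X$ has the same eigenvalue on both. But these eigenvalues differ by $2\beta(x)\ne0$.

*Unbounded case.* We have $\alpha\in G_0$ and $\bar X=[Y_n,Y'_{n+1}]\in M$. By Lemma 2.1, the image of $\psi$ has support $R$.

If $\alpha\in R$, then $X\in M$ and $\psi(x)\in F[p_{-\alpha},p_\alpha]=0$. This contradicts $\psi(h)\ne0$. So $\alpha\notin R$, and $m(\alpha)$ is a negative integer.

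It follows that $-\alpha,-2\alpha\in R$. For $k=1,2$,

$$[p_{-k\alpha},p_{\beta_n}]=l(\beta)(1-k\,m(\alpha))\,p_{\beta_{n-k}}.$$

So far along the half-line, a nonzero element of $L_{-2\alpha}$ acts as a nonzero multiple of $(\operatorname{ad}\bar X)^2$. This operator does not commute with $\operatorname{ad}X$, contradicting (14). ∎

## 9. Proofs of the main results

### Proof of Theorem 1

If $L$ is bounded, it is integrable by Proposition 8.1 and Lemma 3.2. Let $L$ be unbounded. Then $\mathfrak h=Fh$ and $\Sigma=\Pi$.

Let $\phi$ be the functional dual to $h$. It generates the graded dual of $L$ and is killed by $\mathfrak k$. So the graded dual is spanned by ordered monomials in the $e_\alpha$, $\alpha\in\Sigma$, applied to $\phi$.

Consequently $G=G_0$, and every nonzero graded $M$-submodule of $L$ contains $h$. In particular $\psi$ is injective. We identify $M$ with the span of $(p_g)_{g\in R}$. The set $\Sigma$ equals its own closure.

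If every wall is at least $-1$ on the support of $L$, then $M$ contains every $L_g$ with $l(g)\ne0$. Then $L=M$ by Lemma 3.1. We check this condition with the following criterion.

**Criterion.** *Let $m$ be a wall and $\Sigma_1=\{\beta\in\Sigma:m(\beta)=1\}$. Suppose that for all $\beta_1,\beta_2\in\Sigma_1$ there are $\beta_3\in\Sigma_1$ and $W\in L_{\beta_1+\beta_3}$ with*

$$\beta_3-\beta_2\in\Sigma\cup\{0\},\qquad[W,L_{-\beta_1}]\ne0.$$

*Then $m\ge-1$ on the support of $L$.*

To prove it, order the monomials so that $\Sigma_1$ comes on the right. It then suffices to show that $e_{\beta_2}e_{\beta_1}\phi=0$ for all $\beta_1,\beta_2\in\Sigma_1$. If this fails, there is $Z\in L_{-\beta_1-\beta_2}$ such that $[Z,e_{\beta_2}]$ spans $L_{-\beta_1}$.

The elements $Z$, $W$ and $[W,e_{\beta_2}]$ lie in $\mathfrak k$, since their $m$-degrees are $-2$, $2$ and $3$. The condition on $\beta_3-\beta_2$ forces $[Z,W]=0$. Hence

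$$[W,[Z,e_{\beta_2}]]=[Z,[W,e_{\beta_2}]]\in\mathfrak k.$$

But the left side is a nonzero element of $L_{\beta_3}$. This contradiction proves the criterion.

*Suppose no wall is proportional to $l$.* By (1), $[p_{-\beta_1},p_{\beta_1+\beta_3}]=3l(\beta_1)p_{\beta_3}$. So $W$ exists whenever $\beta_1+\beta_3\in R$.

We can take $\beta_3=\beta_2$, except in the hexagonal case when $\beta_1,\beta_2$ both have type $(1,-1)$. There we take $\beta_3$ of type $(1,0)$. Hence $L=M$. This algebra is $B_0$, $B_1$ or $B_2$, according to the number of walls.

*Suppose the walls are $\pm m\in Fl$.* Grade $L=\bigoplus L^k$ by $m$, and put $\mathcal A=F[\ker m]$. Then

$$L^{-1}\oplus L^0\oplus L^1=M=\mathfrak{sl}_2\otimes\mathcal A.$$

A homogeneous element of $L^k$, $k\ge1$, that centralizes $L^{-1}$ generates an $M$-submodule not containing $h$. So it is zero. The same holds with the signs reversed. Since $L$ is unbounded, we may therefore assume $L^2\ne0$.

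For $Z\in L^2$, the map $\operatorname{ad}Z:L^{-1}\to L^1$ is a linear map $f:\mathcal A\to\mathcal A$. As $L^{-1}$ is abelian, $f(a)b=f(b)a$, so $f$ is multiplication by $f(1)$. Bracketing with $L^0$ shows that every element of $\mathcal A$ occurs as $f(1)$. The criterion now applies with $\beta_3=\beta_2$, and gives $L^k=0$ for $k\le-2$.

Thus $L$ embeds in the Cartan prolongation of the pair $(L^{-1},L^0)=(\mathcal A,\mathcal A)$. The $k$-th term of the prolongation consists of the symmetric multilinear maps $\mathcal A^{k+1}\to\mathcal A$ that are $\mathcal A$-linear in one variable, hence in all. So the prolongation is $\operatorname{Der}F[t]\otimes\mathcal A$. It is generated in degrees $-1,0,1,2$, so it equals $L$. This is an algebra $B_1$.

Finally, in each algebra $B_k$ every element of the grading group is a difference of two elements of the support. The projection from the refined group of Section 3 to the original group is injective on the support. It is therefore an isomorphism. ∎

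### Proof of Theorem 2

Let $\Delta\subset\mathfrak h^*$ be the set of nonzero weights. If $\alpha,\alpha'\in\Sigma$ have the same weight, then $s_\alpha s_{\alpha'}$ shifts weights by multiples of that weight, so boundedness forces $\alpha^\vee=\alpha'^\vee$. By boundedness, $\Delta$ meets each finite-dimensional subspace in a finite set. So $\Delta$ is a locally finite root system in the sense of [LN]. It is irreducible by Lemma 3.1.

(1) If $\dim\mathfrak h=1$, then $\Delta$ is of type $A_1$ or $BC_1$. Choose $\alpha\in\Sigma$ of short weight. The refined group is $\mathbb Z\alpha\oplus\Gamma$, where $\Gamma$ consists of the degrees of weight zero. Integrability and Lemma 3.1 give the axioms of a centreless Lie $\Gamma$-torus, as stated in [ABFP, §1.1].

If the original group is $\mathbb Z^n$, then $\Gamma$ is a lattice. If $\Gamma=0$, then $L=\mathfrak{sl}_2$. Otherwise we use the realization theorem of [ABFP], together with the result of Neher quoted there. They say that a centreless Lie torus of positive nullity is a multiloop algebra, unless it is a special linear algebra over a noncommutative quantum torus $Q$.

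The exception violates $(*)$. Indeed, for a nonzero homogeneous $q\in[Q,Q]$, the matrices $\operatorname{diag}(q,0)$ and $\operatorname{diag}(0,q)$ in $\mathfrak{sl}_2(Q)$ have the same degree.

(2) Take an irreducible rank-two subsystem of $\Delta$, cut out by a plane, that contains a longest root. Its roots whose doubles are not roots form a reduced system. Lift a base of that system to $\Sigma$. The corresponding root vectors satisfy Serre's relations, so they generate a graded simple subalgebra $\mathfrak g$ of rank two.

Let $\vartheta$ be the degree of its highest root vector. Suppose $\vartheta+\delta\in\Sigma$, where $\delta\ne0$ has weight zero. Then $e_{\vartheta+\delta}$ generates an adjoint $\mathfrak g$-module. Its zero weight space is two-dimensional and lies in $L_\delta$, contradicting $(*)$. So each longest root is the weight of exactly one element of $\Sigma$.

Now let $\beta,\beta+\delta\in\Sigma$ have the same weight. Choose $\alpha$ of longest weight with $\alpha(\beta^\vee)\ne0$. Then $s_{\beta+\delta}s_\beta(\alpha)=\alpha+\alpha(\beta^\vee)\delta$. So $\delta$ is torsion, and hence zero.

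Thus the root spaces are one-dimensional. By Lemma 3.1, the centralizer of $\mathfrak h$ is $\mathfrak h$. All ideals are therefore graded, so $L$ is split simple. It is locally finite because $\Delta$ is. By [NS], it is classical. ∎

### Proof of Corollary 3

Grade $L$ by the group generated by its roots, which is torsion-free. If $L$ is integrable, it is classical by Theorem 2; in rank one it is finite-dimensional.

Otherwise $L$ is an algebra $B_k$ with $l$ injective. This excludes $B_2$, where $l$ vanishes on the degrees of type $(1,1)$. It also excludes the degrees with $(l,m)(g)=(0,-1)$ or $(0,-2)$. Taking $A=l(G)$ gives the two stated families. ∎

## References

[ABFP] B. Allison, S. Berman, J. Faulkner, A. Pianzola, *Multiloop realization of extended affine Lie algebras and Lie tori*, Trans. Amer. Math. Soc. 361 (2009); arXiv:0709.0975.

[AFY] B. Allison, J. Faulkner, Y. Yoshii, *Structurable tori*, Comm. Algebra 36 (2008).

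[B1] R. Block, *On torsion-free abelian groups and Lie algebras*, Proc. Amer. Math. Soc. 9 (1958), 613–620.

[B2] R. Block, *On Lie algebras of rank one*, Trans. Amer. Math. Soc. 112 (1964), 19–31.

[CLY] H. Chen, M. Liu, Y. Yang, *Finite conformal models and the Kac–van de Leur conjecture*, arXiv:2611.29212.

[IM] K. Iohara, O. Mathieu, *Classification of simple Lie algebras on a lattice*, Proc. London Math. Soc. 106 (2013); arXiv:1107.2082.

[LN] O. Loos, E. Neher, *Locally finite root systems*, Mem. Amer. Math. Soc. 171 (2004).

[M1] O. Mathieu, *Sur un problème de V. G. Kac: la classification de certaines algèbres de Lie graduées simples*, J. Algebra 102 (1986).

[M2] O. Mathieu, *Classification of simple graded Lie algebras of finite growth*, Invent. Math. 108 (1992).

[NS] K.-H. Neeb, N. Stumme, *The classification of locally finite split simple Lie algebras*, J. Reine Angew. Math. 533 (2001).

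[OZ1] J. M. Osborn, K. Zhao, *Doubly $\mathbb Z$-graded Lie algebras containing a Virasoro algebra*, J. Algebra 219 (1999), 266–298.

[OZ2] J. M. Osborn, K. Zhao, *$\mathbb Z\times\mathbb Z$-graded Lie algebras containing a Virasoro algebra and a Heisenberg algebra*, Comm. Algebra 29 (2001), 1677–1706.

[SZZ] Y. Su, J. Zhang, K. Zhao, *$\mathbb Z\times\mathbb Z$-graded Lie algebras generated by the Virasoro algebra and $sl_2$*, Math. Nachr. 246/247 (2002), 188–201.

[Y] Y. Yoshii, *Coordinate algebras of extended affine Lie algebras of type $A_1$*, J. Algebra 234 (2000).
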